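# Equilibrium configurations of non-extreme black holes in gravitating nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the admissible non-linear electrodynamics, minimally coupled to gravity, whose elementary fields decay more slowly than the Coulomb field. They include the asymptotically anomalous models, whose one-center solutions were classified by Diaz-Alonso and Rubiera-Garcia. We prove that they also support static, asymptotically flat configurations of any number of non-extreme black holes, without struts or external fields. The horizon areas and the ratios of the (like-signed) charges are arbitrary, and the total charge can take any sufficiently small value. The matter obeys the dominant and strong energy conditions. As a consequence, Maxwell theory is the only power-law electrodynamics of positive energy which forbids static equilibria of several non-extreme black holes.

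## I. Introduction

Black holes in gravitating non-linear electrodynamics (NED) have been studied since the introduction of the Born-Infeld model [1], for many particular Lagrangians, among them the powers of the Maxwell Lagrangian [2]. A model-independent treatment was given by Diaz-Alonso and Rubiera-Garcia [3,4]. They considered the *admissible* Lagrangians, restricted by regularity, parity invariance and positivity of the energy, and sorted them by the decay $E\sim r^{-s}$ of the field of a point charge. The classes are B3 ($s>2$), B2 ($s=2$), B1 ($1<s<2$) and IRD ($0<s\le1$). In the last one the metric approaches flatness more slowly than the Schwarzschild metric and the mass diverges. The analysis of this "anomalous" class in Ref. [4] completed the classification of the one-center electrostatic solutions. Later work has dealt with the thermodynamics [5], stability [6] and causality constraints [7] of spherically symmetric NED black holes.

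Much less is known about several centers. In vacuum and in Einstein-Maxwell theory, a static asymptotically flat black hole whose horizon components are all non-degenerate is spherically symmetric, with a connected horizon [8]. The Israel-Khan solutions [9] need struts, and the Majumdar-Papapetrou black holes [10] are extreme. The closest result in NED is that of Bokulić and Herdeiro [11], who found the same alternative, struts or extremality, for their exact ModMax solutions. Non-extreme static equilibria have been obtained in an external magnetic field (see [12]), and numerically with a cosmological constant [13] or with scalar fields allowing negative energy densities [14].

The purpose of this paper is to pass from one center to any number of them in the classes IRD and B1. We prove that, *given $n\ge2$, positive areas $A_1,\dots,A_n$ and positive numbers $q_1,\dots,q_n$, for every small enough $\eta>0$ there is a static, asymptotically flat, strut-free solution with $n$ non-degenerate horizons of areas $A_i$ and charges $\eta q_i$*. Only the weak-field form of the Lagrangian is used. In particular, the solutions of Ref. [4] do not exhaust the static black holes with anomalous asymptotics.

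The mechanism is the following. At separation $l$ the electric repulsion scales as $l^{-s}$ and the gravitational attraction as $l^{-2}$, so for $s<2$ the net force changes sign. Three difficulties stand between this remark and a proof: the fields do not superpose, the field equations degenerate where the field vanishes, and the total energy may be infinite.

In section II we establish a regularity estimate and bound the forces between collinear charges in flat space. In section III we construct the gravitating solutions, state the resulting theorem and give an example. Section IV contains a summary, the magnetic counterpart and some open questions.

## II. Collinear charges in flat space

### A. The models

Let $\varphi(X,Y)$ be the Lagrangian density, with $X=\vec E^2-\vec B^2$ and $Y=2\vec E\cdot\vec B$. Parity invariance gives $\partial_Y\varphi=0$ at $Y=0$, so purely electric fields are governed by

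$$L(E)=4\pi\varphi(E^2,0),\qquad D=L'(E),\qquad \mathcal H(D)=ED-L. \tag{1}$$

The energy density is $\mathcal H/4\pi$ and the stress tensor is $(L\delta_{ab}-E_aD_b)/4\pi$. We use Gaussian units with $G=1$, so that an elementary solution has $D=Q/r^2$.

The classes B1 and IRD are defined by $\varphi(X,0)\sim X^\gamma$ as $X\to0^+$, with $\gamma>1$. We assume that $L$ is smooth for small $E>0$ and that this relation can be differentiated three times. Absorbing a constant in the unit of field strength, our hypothesis is

$$\frac{d^j}{dE^j}\Big(L-\frac{E^p}{p}\Big)=o(E^{p-j}),\quad j=0,\dots,3,\qquad p=2\gamma>2. \tag{2}$$

Then $s=2/(p-1)\in(0,2)$, and $\mathcal H\sim D^{p'}/p'$ with $p'=1+s/2<2$.

The fields we construct will be uniformly weak. We may therefore cut off $L-E^p/p$ above a small field strength, and assume that for all $E>0$

$$C^{-1}E^{p-2}\le L''\le CE^{p-2},\qquad |L'''|\le CE^{p-3}. \tag{3}$$

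These bounds are invariant under the rescaling $L(E)\to a^{-p}L(aE)$, and the rescaled Lagrangians tend to $E^p/p$ as $a\to0$.

### B. Local regularity

We shall describe axisymmetric fields by a flux function $\psi$. In suitable local coordinates its energy will have the form

$$\int\mu_1\,\mathcal H\big(\mu_2|\nabla\psi|/y^j\big)\,x^iy^j\,dx\,dy,\qquad i,j\in\{0,1\}, \tag{4}$$

with $\ln\mu_1$ and $\ln\mu_2$ bounded and Lipschitz. The domain is the unit disc, restricted to $x>0$ if $i=1$ (a horizon) and to $y>0$ if $j=1$ (the axis). If $j=1$, both $\psi$ and its variations vanish on $y=0$. No condition is imposed on $x=0$.

**(A)** *If $\psi$ is a bounded critical point of (4) of finite energy, then $\nabla\psi/y^j$ is of class $C^\beta$ on the disc of radius $1/2$, up to its boundary. The exponent $\beta\in(0,1)$ depends only on the model. The norm is bounded in terms of $\sup|\psi|$, the Lipschitz norms of $\ln\mu_1,\ln\mu_2$ and the constants in (3).*

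To prove this, test the equation with $\psi\chi^{p'}$, where $\chi$ is a cutoff. This bounds the energy on a smaller disc by $C\sup|\psi|^{p'}\int y^{j(1-p')}dx\,dy$, which is finite because $p'<2$.

Next add two angles, and consider the flat four-dimensional metric $dx^2+x^{2i}d\vartheta^2+dy^2+y^{2j}d\phi^2$ and the two-forms

$$Z=d\psi\wedge d\phi,\qquad F=\mu_1\mu_2\,\mathcal H'(\mu_2|Z|)\,{*Z}/|Z|.$$

Here $|Z|=|\nabla\psi|/y^j$, and $F$ is bounded in $L^p$. Both forms are weakly closed, also across $x=0$ and $y=0$. Indeed, by averaging it suffices to use test one-forms $a$ invariant under both rotations. For these, $a_\vartheta=O(x^2)$ if $i=1$, and $a_\phi=O(y^2)$ if $j=1$. Then $dZ=0$ reduces to $\int d\psi\wedge da_\vartheta=0$, which is Stokes' theorem, and $dF=0$ is the Euler equation of (4) tested with $a_\phi$. Inverting the relation between $F$ and $Z$, we obtain

$$dF=0,\qquad d^*P(\cdot,F)=0,\qquad P=\partial_F\big[\mu_1L\big(|F|/(\mu_1\mu_2)\big)\big]. \tag{5}$$

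Put $V(F)=|F|^{(p-2)/2}F$, and let $I(F,r)$ be the integral over the ball $B_r$ of the squared deviation of $V(F)$ from its mean. We use the theorem of Uhlenbeck and Hamburger [15] (see also [16]). It states that, under (3), an $L^p$ solution $\tilde F$ of (5) with *constant* coefficients in $B_R$ satisfies

$$\sup_{B_{R/2}}|\tilde F|^p\le CR^{-4}\!\int_{B_R}|\tilde F|^p,\qquad I(\tilde F,r)\le C(r/R)^{4+\omega}I(\tilde F,R),$$

where $C$ and $\omega>0$ depend only on $p$ and the constants in (3).

Variable coefficients are handled by the usual freezing argument. Let $\tilde F$ minimize the functional with coefficients frozen at the center of $B_R$, among the forms $F+da$ with $a$ vanishing on $\partial B_R$. Freezing changes $P(\cdot,F)$ by at most $CR|F|^{p-1}$. Testing both equations with $F-\tilde F$ therefore gives

$$\int_{B_R}|V(F)-V(\tilde F)|^2\le C\int_{B_R}(|F|+|\tilde F|)^{p-2}|F-\tilde F|^2\le CR^2\int_{B_R}|F|^p .$$

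Consequently

$$\int_{B_r}|F|^p\le C\Big[\Big(\frac rR\Big)^4+R^2\Big]\int_{B_R}|F|^p,\qquad I(F,r)\le C\Big(\frac rR\Big)^{4+\omega}I(F,R)+CR^2\int_{B_R}|F|^p .$$

By the standard iteration lemma [17], the first inequality gives $\int_{B_r}|F|^p=O(r^3)$. The second then gives $I(F,r)=O(r^{4+\omega'})$ for $\omega'<\min(\omega,1)$. By Campanato's criterion $V(F)$ is Hölder continuous, and hence so are $F$ and $Z$. This proves (A), together with the same estimate for the stress tensor.

### C. Forces between like charges

In this subsection $L=E^p/p$. In cylindrical coordinates put $D_\rho=\psi_z/\rho$ and $D_z=-\psi_\rho/\rho$. The field equation in the half-plane $\rho>0$ is

$$\nabla\cdot\big(\rho^{1-p'}|\nabla\psi|^{p'-2}\nabla\psi\big)=0. \tag{6}$$

Charges $q_i>0$ at $z_1<\dots<z_n$ divide the axis into $n+1$ segments, on which we require

$$\psi=c_k:=2(q_1+\dots+q_k),\qquad k=0,\dots,n .$$

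By a *flat solution* we mean a bounded weak solution with these boundary values and locally finite energy away from the charges. By (A) and scaling, $D$ is bounded by a constant times the inverse squared distance to the nearest charge. Moreover, uniformly bounded families of flat solutions are compact for locally uniform convergence of $\psi$ and $\vec D$ away from the charges. We need three further facts.

**1) A single charge.** *The only flat solution is $\psi_*=q(1+\cos\theta)$.*

Suppose that $\sup(\psi-\psi_*)>0$. Dilate a maximizing sequence of points to the unit circle. The bound $|\nabla\psi|\le C\rho/r^2$ keeps them away from the axis. In the limit we obtain a flat solution for which $\psi-\psi_*$ has a positive interior maximum. Since $\nabla\psi_*\neq0$ for $\rho>0$, this difference obeys a locally uniformly elliptic linear equation in divergence form. By the strong maximum principle it is constant, contrary to its boundary values. The infimum is treated in the same way.

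By rescaling, it follows that for any flat solution $\psi$ (up to a constant) and $r^2\vec D$ approach the monopole expressions at each charge. The same holds at infinity, with the total charge.

**2) Monotonicity.** *Every flat solution has $\psi_z\ge0$.*

Let $b>0$. By 1) and the monotonicity of the $c_k$, the function $\psi(\rho,z)-\psi(\rho,z+b)$ has non-positive upper limit at every point of the axis and at infinity. Its excess over any positive constant is thus a compactly supported test function. Inserting it in the difference of the two equations (6), and using strict convexity, shows that it vanishes.

**3) Force bounds.** Translation invariance of the energy implies that $\vec J=L\vec e_z-E_z\vec D$ is weakly divergence-free away from the charges. Hence the repulsion across the $k$-th gap,

$$\mathcal F_k=\frac12\int_0^\infty(L-E_zD_z)\,\rho\,d\rho\qquad(z_k<z<z_{k+1}), \tag{7}$$

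does not depend on $z$. Write $g_k=z_{k+1}-z_k$. *For flat solutions with $0\le\psi\le c_n$ there are constants $c,C>0$, independent of the positions, such that*

$$|\mathcal F_k|\le Cg_k^{-s},\qquad\text{and}\qquad \mathcal F_k\ge c\,g_k^{-s}\quad\text{if } g_k=\max_jg_j. \tag{8}$$

Milgrom [18] determined the sign of the force between two point charges in non-linear media, and conjectured its extension to groups separated by a plane. We need only the collinear case, which we prove directly.

The upper bound follows by evaluating (7) at mid-gap. To see that $\mathcal F_k>0$, let $h(z)$ increase smoothly from 0 to 1 inside the gap. Let $h_b(\psi)$ rise linearly from 0 to 1 on $[c_k,c_k+b]$ and be constant elsewhere. Let $\chi$ cut off small fixed balls around the charges and, at scale $R$, the region $r>R$. Testing the conservation law with $\chi(h_b-h)$ and using $\vec J\cdot\nabla\psi=L\psi_z$, we get

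$$\int\chi J_zh'=\int\chi L\,h_b'\,\psi_z+\int(h_b-h)\,\vec J\cdot\nabla\chi ,$$

with measure $\rho\,d\rho\,dz$.

On small spheres around the charges $\vec D$ points outwards, so $c_{i-1}<\psi<c_i$ near $z_i$, off the axis. Thus the inner contributions to the last integral vanish as $b\to0$. The outer one is $O(R^{-s})$.

The first integrand on the right is non-negative by 2). By 1) there is a distant rectangle on which $L>0$, with $\psi<c_k$ on its lower side and $\psi>c_k$ on its upper side. Its contribution has a positive lower bound for all small $b$ and large $R$. The left side tends to $2\mathcal F_k$, which is therefore positive.

Finally, scale to $g_k=1$ and let the other gaps range over $[0,1]$, merging coincident charges. Compactness and dominated convergence give the uniform lower bound in (8).

The Newtonian attraction of masses $m_i$ across the same gap is

$$\mathcal G_k=\sum_{i\le k<j}\frac{m_im_j}{(z_j-z_i)^2},$$

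which is comparable to $g_k^{-2}$. Put $\bar m_i=(A_i/16\pi)^{1/2}$. Since $s<2$, by (8) we can fix $0<g_-<g_+$ such that, whenever all $g_j\in[g_-,g_+]$ and all $m_i\in[\bar m_i/2,2\bar m_i]$,

$$\mathcal G_k>\mathcal F_k\ \text{ if } g_k=g_-,\qquad\qquad \mathcal G_k<\mathcal F_k\ \text{ if } g_k=g_+. \tag{9}$$

## III. Gravitating multi-center configurations

### A. Field equations

We look for a metric of the form

$$ds^2=N^2dt^2-e^{2\sigma}(d\rho^2+dz^2)-S^2d\phi^2,\qquad U=\ln N,\quad W=NS .$$

The symbol $\nabla$ refers to the flat $(\rho,z)$ plane. Gauss' law is solved by a flux function, with $D=e^{-\sigma}|\nabla\psi|/S$. The remaining NED equation, $\mathrm{curl}(N\vec E)=0$, is the Euler equation of

$$\int\mathcal H\big(e^{-\sigma}|\nabla\psi|/S\big)\,We^{2\sigma}d\rho\,dz. \tag{10}$$

The $tt$ and $\phi\phi$ Ricci equations are

$$\nabla\cdot(S\nabla N)=2LWe^{2\sigma},\qquad \nabla\cdot(N\nabla S)=-2\mathcal HWe^{2\sigma}.$$

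In terms of the meridian metric $\mathsf g=e^{2\sigma}(d\rho^2+dz^2)$, the remaining ones are

$$\mathrm{Ric}_{\mathsf g}-N^{-1}\mathrm{Hess}_{\mathsf g}N-S^{-1}\mathrm{Hess}_{\mathsf g}S=2(\mathcal H\,\mathsf g-\vec E\otimes\vec D).$$

Let $\zeta=z+i\rho$ and $\partial=\partial/\partial\zeta$. Separating the trace, these equations are equivalent to

$$\nabla^2W=2(L-\mathcal H)We^{2\sigma},\quad \nabla\cdot(W\nabla U)=2LWe^{2\sigma},\quad \nabla^2\sigma=\nabla U\cdot\nabla\ln S, \tag{11}$$

together with the constraint

$$\mathcal C:=S\,\partial^2N+N\,\partial^2S-2\,\partial\sigma\,\partial W-2W\tau=0,\qquad \tau=E_\zeta D_\zeta,\quad|\tau|=\tfrac14EDe^{2\sigma}. \tag{12}$$

A segment of the axis is free of conical singularities when

$$\Gamma:=\sigma+U-\ln|\nabla W|$$

vanishes on it. Now $\mathcal C=\partial^2W-2\partial(\sigma+U)\partial W+2W[(\partial U)^2-\tau]$. Hence, where $\nabla W\ne0$, Eqs. (11) and (12) imply $\partial\Gamma=\Theta$, with

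$$\Theta:=\frac{W}{\partial W}\big[(\partial U)^2-\tau\big]-\frac{(L-\mathcal H)We^{2\sigma}}{4\,\bar\partial W}. \tag{13}$$

In that case $\Gamma_\rho=-2\,\mathrm{Im}\,\Theta$. If $W=\rho$ and $\sigma=0$ are substituted in (13), we find

$$-2\,\mathrm{Im}\,\Theta=\rho(U_\rho^2-U_z^2)-2\rho(L-E_zD_z). \tag{14}$$

We shall first solve (11) and the NED equation, along with $n-1$ integral conditions on $\Theta$. The constraint will be recovered afterwards.

### B. The metric for given sources

Fix $\delta$ with $s/2<\delta<\min(s,1)$, fix $\alpha=\beta/2$, and define

$$\varepsilon=\eta^{p'},\qquad \Lambda=\varepsilon^{-1/(2-s)},\qquad\text{so that}\quad \varepsilon\Lambda^{-s}=\Lambda^{-2}. \tag{15}$$

Let $\lambda=(g_k,m_i)$ range over the box used in (9). Place rods of length $2m_i$ on the axis, with centers $z_1=0$ and $z_{k+1}=z_k+\Lambda g_k$. Let $\ell$ be one plus the distance to the nearest center, and let $r=|\zeta|$. From now on, constants $C$ depend only on the model and on the data $A_i,q_i$.

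The background is the Israel-Khan vacuum metric, with $W_0=\rho$ and $\sigma_0=\nu_0-U_0$. Here $U_0=\sum U_i$ is the Newtonian potential of the rods, of density $1/2$, and $\partial\nu_0=2i\rho(\partial U_0)^2$, with $\nu_0\to0$ at infinity. Near the $i$-th rod we use the conformal coordinates

$$z-z_i=m_i\cosh x\cos y,\qquad\rho=m_i\sinh x\sin y .$$

In them the Schwarzschild metric has $N=\tanh(x/2)$, $S=\hat r\sin y$ and $\mathsf g=\hat r^2(dx^2+dy^2)$, where $\hat r=m_i(1+\cosh x)$.

The function $U_0-U_i$ is harmonic and $O(\Lambda^{-1})$ near the rod, and $\rho\,dU_i$ is smooth in $(x,y)$. It follows from the quadrature for $\nu_0$ that the background differs from Schwarzschild by smooth factors, even across $x=0$ and $y=0,\pi$ (cf. [19]). These factors tend to 1 with all derivatives as $\Lambda\to\infty$. Away from the rods, $U_0$ and $\nu_0$ are $O(\ell^{-1})$, with the corresponding bounds on derivatives.

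As charts we take the regions $x<2$ around the rods and, elsewhere, discs of radius a small multiple of $\ell$, rescaled to unit size. Scalars are extended evenly across the boundary. Let $\|u\|_{2,\alpha;\delta}$ be the supremum over the charts of $\ell^\delta$ times the $C^{2,\alpha}$ norm. For sources we use

$$\|f\|=\sup\ \ell^{2+\delta}\big(|f|+\ell^\alpha[f]_\alpha\big),$$

where $[f]_\alpha$ is the Hölder seminorm in $(\rho,z)$ on a disc of radius $\ell/2$. The change of coordinates has square-root branch points at the rod ends. Thus $C^\alpha$ in $(\rho,z)$ implies $C^\alpha$ in the charts, and $C^\beta$ in the charts implies $C^\alpha$ in $(\rho,z)$.

Write $W=\rho e^w$, $U=U_0+u$, $\sigma=\sigma_0+v$, and $\Delta_j=\nabla^2+(j-2)\rho^{-1}\partial_\rho$. Equations (11) become

$$\begin{aligned}\Delta_4w&=e^{2\sigma_0}f_1-|\nabla w|^2,\\ \Delta_3u&=e^{2\sigma_0}f_2-\nabla w\cdot\nabla(U_0+u),\\ \Delta_2v&=\nabla u\cdot\nabla\ln S_0+\nabla(w-u)\cdot\nabla(U_0+u),\end{aligned} \tag{16}$$

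where

$$f=(f_1,f_2)=2e^{2v}(L-\mathcal H,\ L). \tag{17}$$

For the moment we regard $f$ as given, with $\|f\|\le K\varepsilon$. The constant $K$ will be fixed below.

As in Ref. [20], we view $\Delta_j$ as the Laplacian of $\mathbb R^j$ acting on axisymmetric functions. If $r_e$ is the distance to the nearest rod end, then $e^{2\sigma_0}\le C(1+r_e^{-1})$. Therefore the Newtonian potential of a function bounded by $e^{2\sigma_0}\ell^{-2-\delta}$ is $O(\ell^{-\delta})$ for $j=3,4$. For $j=2$ the logarithmic potential has bounded oscillation on each chart. These bounds are uniform in $\Lambda$, as one sees by summing over the $n$ centers.

In the rod charts, $\Delta_j$ times the Jacobian is the Laplacian of $\mathbb H^{j-1}\times\mathbb S^{j-1}$ acting on functions of the two radial distances. The rod ends become isolated points, which are removable for bounded solutions. Hence the interior Schauder estimates apply in every chart. The apparently singular products in (16) involve only quotients such as $w_x/x$, $u_y/\sin y$ and $u_\rho/\rho$, which are $C^\alpha$ for even $C^{2,\alpha}$ functions.

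For small $K\varepsilon$, the contraction principle now gives unique small solutions $w$ and then $u$. We take for $v$ the logarithmic potential of its source, adding the constant which makes $\Gamma=0$ at the point $(x,y)=(1,0)$ above the top rod. Any point is joined to this one by $O(\ln(\Lambda\ell))$ charts. Consequently

$$\|w\|_{2,\alpha;\delta}+\|u\|_{2,\alpha;\delta}+\sup_{\rm charts}\|dv\|_{C^{1,\alpha}}\le CK\varepsilon,\qquad|v|\le CK\varepsilon\ln(\Lambda\ell). \tag{18}$$

Note that $\varepsilon\ln\Lambda\to0$ as $\eta\to0$.

### C. The electric field and the balance conditions

To avoid the infrared divergence, we work first in the box $\rho,|z|<R$, with $R\ge\Lambda/\eta$. In the metric just obtained, minimize (10) with $\psi=\eta c_k$ on the $k$-th axis segment. No condition is imposed on the rods or on the outer boundary. The direct method, truncation and strict convexity give a unique minimizer, and $0\le\psi\le\eta c_n$.

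Near each point, subtract the adjacent axis value from $\psi$, divide by $\eta$, and rescale $\mathcal H$ as described after (3). The functional then takes the form (4), with uniformly controlled coefficients. By (A), in the region $r\le3R/4$,

$$D\le C\eta\,\ell^{-2}e^{-v},\qquad (L+\mathcal H)e^{2v}\le C\varepsilon\,\ell^{-2-s}(\Lambda\ell)^{CK\varepsilon}, \tag{19}$$

with the corresponding $C^\beta$ bounds in the charts.

Define $\tilde f$ as the right side of (17) times a smooth function of $r/R$, equal to 1 for $r<R/4$ and to 0 for $r>R/2$. Since $\delta<s$, Eq. (19) gives $\|\tilde f\|\le C_0\varepsilon$ for small $\eta$, with $C_0$ independent of $K$.

Let $\mathcal A_i=2\pi\int Se^\sigma dz$ be the area of the $i$-th rod in this metric, and define

$$\Sigma_k=-2\int_0^{R/2}\mathrm{Im}\,\Theta\big(\rho,\tfrac12(z_k+z_{k+1})\big)\,d\rho .$$

Consider any sequence of such data with $K$ fixed and $\eta\to0$. Along a subsequence $\lambda$ converges. In the coordinates $(\rho,z)/\Lambda$, the rescaled metrics become flat away from the centers. By (A), $\psi/\eta$ and $\Lambda^2\vec D/\eta$ converge locally uniformly to those of a flat solution. We claim that

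$$\Lambda^2\Sigma_k\to4(\mathcal G_k-\mathcal F_k),\qquad\mathcal A_i\to16\pi m_i^2. \tag{20}$$

The second limit follows from (18). For the first, note that on the line of integration $\ell$ is comparable to $\Lambda+\rho$, and $W/\partial W=2i\rho(1+O(\varepsilon))$. The contribution of $u$ is negligible, because $\delta>s/2>s-1$ gives

$$\int\rho|\nabla u|^2d\rho=O(\varepsilon^2\Lambda^{-2\delta})=O(\Lambda^{2s-4-2\delta})=o(\Lambda^{-2}).$$

By (15), (19) and dominated convergence, $\Lambda^2\Sigma_k$ tends to the integral of (14), with $U$ the potential of point masses $m_i$. The first term of (14) is the Newtonian stress and gives $4\mathcal G_k$. The second gives $-4\mathcal F_k$. This proves (20).

Arguing by contradiction from (9) and (20), we find that the following signs hold for all small $\eta$, uniformly in $R$, $f$ and the remaining parameters:

- $\Sigma_k>0$ if $g_k=g_-$, and $\Sigma_k<0$ if $g_k=g_+$;
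- $\mathcal A_i<A_i$ if $m_i=\bar m_i/2$, and $\mathcal A_i>A_i$ if $m_i=2\bar m_i$.

We now solve for the sources and the parameters at once. Identify the half-planes for different $\lambda$ with a reference one, by piecewise linear maps of $z$ which match the rods and equal the identity for $|z|>2ng_+\Lambda$. These maps are uniformly bi-Lipschitz, so they change $\|f\|$ by a bounded factor, which we absorb in $C$ and $C_0$. Fix $K=C_0$. The set of pairs $(f,\lambda)$ with $\|f\|\le K\varepsilon$ on the reference half-plane is convex, and compact for locally uniform convergence. It is mapped into itself by

$$f\mapsto\tilde f,\qquad g_k\mapsto\Pi(g_k+\Sigma_k),\qquad m_i\mapsto\Pi(m_i+A_i-\mathcal A_i),$$

where $\Pi$ is the projection onto the allowed interval.

This map is continuous. Indeed, along a convergent sequence of data, the functions $(u,w,v)$ converge by (18) and uniqueness. The transported weights in (10) are mutually comparable and converge pointwise. The minimizers have bounded energy and, by (A), their gradients subconverge pointwise. The limit is a finite-energy weak solution, and hence is the unique minimizer. The Hölder bounds then give the convergence of $\tilde f$, $\Sigma_k$ and $\mathcal A_i$.

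The Schauder-Tychonoff theorem provides a fixed point. As in the Poincaré-Miranda theorem, the signs above prevent $\lambda$ from lying on the boundary of its box. Hence $\Sigma_k=0$ and $\mathcal A_i=A_i$.

Now let $R\to\infty$ at fixed $\eta$. The bounds (18) and (19) are independent of $R$, and they give $\Theta=O(r^{-1-\delta})$ at large $r$. A subsequence therefore converges to a solution of (11) and of the NED equation in the whole half-plane, with the prescribed areas and charges, and with

$$\int_0^\infty\mathrm{Im}\,\Theta\,d\rho=0\quad\text{on each mid-gap line.} \tag{21}$$

### D. The constraint and the absence of struts

The function $\psi$ is a local minimizer of (10). Varying it by diffeomorphisms shows that the energy-momentum tensor is weakly conserved for $\rho>0$. By (11), the difference between the two sides of the Einstein equations has only a traceless meridian part, proportional to $\mathcal C/W$. The Bianchi identity then reads $\bar\partial\mathcal C=0$, so $\mathcal C$ is holomorphic. This way of propagating the constraint is familiar from Ref. [21].

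On $\rho=0$, away from the rod ends, one of $N,S$ is odd in $\rho$, while the other and $\sigma$ are even. Also $W\tau=0$ there. By (12), $\mathcal C$ is continuous and purely imaginary on this boundary, and so it extends by reflection.

At a rod end, each term of (12), written in the rod chart, is $O(r_e^{1/2})$. Since $\mathcal C\,d\zeta^2$ is invariant, $\mathcal C=O(r_e^{-1/2})$ and the singularity is removable. At infinity, (18) and (19) give $\mathcal C=O(1/r)$. By Liouville's theorem $\mathcal C\equiv0$, and all the Einstein equations hold.

Thus $\partial\Gamma=\Theta$. Since $\Theta$ vanishes on the axis, $\Gamma$ is constant on each axis segment, and it is zero on the top one by our normalization. The bound $\Theta=O(r^{-1-\delta})$ then gives $\Gamma=O(r^{-\delta})$ in all directions. Hence $\Gamma=0$ on the bottom segment and, by (21), on all the intermediate ones. *There are no conical singularities.* By evenness, the metric is $C^{2,\alpha}$ in Cartesian coordinates across the axis.

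The decay of $\Gamma$ also gives $v=O(r^{-\delta})$, and the Schauder estimates give the corresponding decay of its derivatives. Hence the metric is asymptotically flat. By (18) and (19), $D\le C\eta$ everywhere. For small $\eta$ the field therefore stays in the range where $L$ was not modified.

### E. Horizons and asymptotic behaviour

Let $\eta\to0$, keeping the $i$-th rod at the origin. By (A), $\psi/\eta$ subconverges, together with its field, to a bounded solution of the pure-power problem on the Schwarzschild exterior, with axis values $c_{i-1}$ and $c_i$. The function $c_{i-1}+q_i(1+\cos y)$ is another such solution. By rescaling and fact 1) of section II C, their difference tends to zero at infinity. The test-function argument of fact 2) then shows that they coincide. Thus $D/\eta\to q_i/(2\bar m_i)^2$ uniformly on the rod, and $D\ne0$ there for small $\eta$.

Where $D\neq0$, write the form $F$ of section II B locally as $da$, with $d^*a=0$. Then (5) is a non-degenerate elliptic system for $a$. Applying Schauder estimates alternately to it and to (16) shows that all fields are smooth there.

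Near a rod, $N/x$, $S$ and the conformal factor are therefore smooth and even in $x$, and hence are smooth functions of $x^2$. So is the electrostatic potential $\Phi$, since $F$ is a constant multiple of $d\Phi\wedge d\vartheta$. At $x=0$, Eq. (12) says that $\kappa_i=|dN|_{\mathsf g}$ is constant along the rod. Consequently the metric and the field extend smoothly, in Kruskal coordinates, through a bifurcate Killing horizon. Its surface gravity $\kappa_i$ tends to $1/(4\bar m_i)$ as $\eta\to0$.

At fixed $\eta$, rescaling and fact 1) give $r^2\vec D\to Q\,\vec e_r$ at infinity, where $Q=\eta\sum q_i$. Since $2\delta>s$, the second of Eqs. (16) becomes

$$\Delta_3u=\frac2p\,Q^{p'}r^{-2-s}\,(1+o(1)).$$

Taking the Newtonian potential, we find

$$1-N^2=(1+o(1))\times\begin{cases}\dfrac{4Q^{1+s/2}}{(2+s)(1-s)}\,r^{-s},&0<s<1,\\[3mm] \dfrac43\,Q^{3/2}\,\dfrac{\ln r}{r},&s=1,\\[3mm] \dfrac{2M}{r},&1<s<2,\end{cases} \tag{22}$$

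with a finite constant $M>0$ in the last case. The first two lines are exactly the anomalous tails of the elementary solutions of charge $Q$.

Finally, $\mathcal H/L\to p-1>1$ in weak fields, so $0\le L\le\mathcal H$. This gives the dominant and strong energy conditions. We have proved the following result.

**Theorem.** *Let a parity-invariant NED satisfy (2), let $n\ge2$, and let $A_i,q_i>0$ for $i=1,\dots,n$. There is $\eta_0>0$ such that, for every $0<\eta<\eta_0$, the Einstein-NED equations have a static, axisymmetric, purely electric solution with these properties.*

*a) The static slice is $\mathbb R^3$ minus $n$ balls. Its boundary spheres are the bifurcation surfaces of smooth non-degenerate Killing horizons, with areas $A_i$ and charges $Q_i=\eta q_i$.*

*b) The metric is $C^{2,\alpha}$ and the field is $C^\alpha$ throughout the exterior, including the axis. Both are smooth wherever the field is non-zero, and the NED equations hold weakly across its zeros. The dominant and strong energy conditions hold.*

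*c) The solution is asymptotically flat and behaves as in (22).*

*d) The coordinate distances between consecutive centers lie between $g_-\Lambda$ and $g_+\Lambda$, where $\Lambda=\eta^{-(2+s)/(4-2s)}$.*

As an illustrative example take $n=2$ and $s=1$. This is the weak-field behaviour of the IRD-A2 and IRD-UVD examples of Ref. [4]. The flat energy is then dilation invariant, so the current $L\vec x-(\vec x\cdot\vec E)\vec D$ is conserved. By fact 1), its flux divided by $4\pi$ equals $-\frac23(q_1+q_2)^{3/2}$ at infinity. Around the two charges it equals $-\frac23q_1^{3/2}+z_1\mathcal F_1$ and $-\frac23q_2^{3/2}-z_2\mathcal F_1$, respectively. This gives Milgrom's two-body force [22],

$$\mathcal F_1=\frac{2}{3g_1}\big[(q_1+q_2)^{3/2}-q_1^{3/2}-q_2^{3/2}\big].$$

The derivation of (20) also applies to the exact solutions, so their limits satisfy $\mathcal G_1=\mathcal F_1$. The two black holes are therefore in equilibrium at the distance

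$$z_2-z_1=\frac{3\,\bar m_1\bar m_2\,(1+o(1))}{2\big[(Q_1+Q_2)^{3/2}-Q_1^{3/2}-Q_2^{3/2}\big]}\qquad(\eta\to0).$$

## IV. Summary and perspectives

We have shown that the IRD and B1 models, under the differentiability assumption (2), support static equilibria of any number of non-extreme black holes, with arbitrary areas and arbitrary positive charge ratios. The strong-field behaviour of the Lagrangian, which controls the horizon structure of the elementary solutions in Refs. [3,4], plays no role here. The IRD configurations have the same leading anomalous tail as a single black hole of the same total charge. The B1 configurations have finite mass.

The construction also reaches the class B3, through magnetic fields. A magnetostatic field obeys the equations of section III A with $D$ replaced by $B$ and $\mathcal H(B)=-4\pi\varphi(-B^2,0)$. Suppose that $\varphi(X,0)\sim-|X|^\gamma$ as $X\to0^-$, with $1/2<\gamma<1$, in the differentiable sense of (2). The Legendre transform of $\mathcal H$ then satisfies (2) with $p=2\gamma/(2\gamma-1)>2$, and the theorem holds with magnetic charges. Combining both cases with the Einstein-Maxwell uniqueness theorem [8], we obtain a complete answer for the power-law models:

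*The model $\varphi=\mathrm{sign}(X)|X|^\gamma$, with $\gamma>1/2$, supports static asymptotically flat equilibria of several non-extreme black holes if and only if $\gamma\neq1$.*

Our argument is limited to collinear configurations and small charges, and it does not show that the equilibrium is unique for given areas and charges. It does not apply to the non-linear B2 models, where both forces decay at the same rate. Nor have we studied stability. The signs in (9) suggest that the configurations are unstable under changes of the separations, but deciding this requires an analysis of time-dependent perturbations.
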